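\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Icc}{\mathcal I}
\newcommand{\Jcc}{\mathcal J}
\newcommand{\bn}{\boldsymbol n}

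\begin{document}

\title{Asymptotic regularity of invariant chains of graded ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded error, the Castelnuovo--Mumford regularity along every $\Inc$-invariant chain of graded ideals with bounded Cohen--Macaulay defect. This includes all chains in one row of variables and all eventually Cohen--Macaulay chains in any number of rows. The ideals need not be monomial, and the slope is an integer given by an explicit formula in terms of a single member of the chain. For an arbitrary $\Inc$-invariant chain we determine the growth of the $a$-invariants in cohomological degrees near the dimension, and the growth of the regularity of all high Veronese subrings.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and an integer $c\ge1$. For $n\ge1$ let $R_n=\kk[x_{k,j}\mid 1\le k\le c,\ 1\le j\le n]$, a polynomial ring whose variables are arranged in $c$ rows and $n$ columns. Chains of ideals $\Icc=(I_n)_{n\ge1}$, $I_n\subseteq R_n$, that are invariant under the monoid $\Inc$ of strictly increasing maps on the column indices arise in group theory, algebraic statistics and representation stability; see, e.g., \cite{AH07,Co67,Dr14,HS12,NR17,NR19}. Chains invariant under the symmetric groups are a special case.

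By a theorem of Cohen \cite{Co67,Co87}, every such chain \emph{stabilizes}: there is a least index $r=\ind(\Icc)$ such that the shifts of $I_r$ generate $I_n$ for all $n\ge r$. Le, Nagel, Nguyen and R\"omer conjectured that, for graded ideals, the regularity \cite{LNNR1} and the projective dimension \cite{LNNR2} of $I_n$ are eventually linear in $n$. For the regularity they proved a linear upper bound, and they settled several cases, including Artinian chains.

Most later progress concerns monomial ideals in one row. Murai \cite{Mu} and Raicu \cite{Ra} treated symmetric monomial ideals. Le and Nguyen \cite{LN22} computed $\lim(\reg I_n)/n$ for $\Inc$-invariant monomial ideals. For edge ideals the eventual regularity was found in \cite{HNT24} and the eventual depth in \cite{HHLNN}; see also \cite{AGJ26,HKL26}. These arguments are combinatorial. They reach other ideals only through initial ideals, and so give only upper bounds. To our knowledge, even the existence of $\lim(\reg I_n)/n$ has not been established in the literature for arbitrary graded ideals in one row. We therefore consider the following problem.

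\begin{prob}\label{prob.reg}
Let $\Icc$ be an $\Inc$-invariant chain of graded ideals. Show that $\reg I_n$ grows linearly, and compute the slope from $I_r$.
\end{prob}

Our answer is expressed through ideals in a single column. We may and do assume that $\kk$ is algebraically closed. Let $A=\kk[x_1,\dots,x_c]$, so that $R_n=A^{\otimes n}$. For an ideal $J\subseteq A$, let $J^{(n)}\subseteq R_n$ be generated by the copies of $J$ in the $n$ columns. We call a proper graded ideal $J$ a \emph{column ideal} of $\Icc$ if $I_r\subseteq J^{(r)}$, and we set
\begin{align*}
e(\Icc)&=\max\{\dim A/J\mid J \text{ is a column ideal of }\Icc\},\\
\alpha(\Icc)&=\sup\{a(A/J)\mid J\text{ is a column ideal of }\Icc,\ \dim A/J=e(\Icc)\}.
\end{align*}
Here $a(A/J)$ is the $a$-invariant, that is, the top degree of the highest local cohomology module. We will see that $\alpha(\Icc)$ is finite.

\begin{thm}\label{thm.main}
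Let $\Icc$ be an $\Inc$-invariant chain of proper graded ideals, in any number of rows. Assume that $\dim(R_n/I_n)-\depth(R_n/I_n)$ is bounded. Then
\[
\reg(R_n/I_n)=\big(e(\Icc)+\alpha(\Icc)\big)\,n+O(1).
\]
\end{thm}

The hypothesis holds for eventually Cohen--Macaulay chains and for chains of bounded dimension. In one row, the setting of \cite{HHLNN,HNT24,LN22,Mu,Ra}, it holds for every chain, and the slope can be read off from the generators.

\begin{cor}\label{cor.onerow}
Let $c=1$, and let $\Icc$ be a nonzero $\Inc$-invariant chain of proper graded ideals. Choose generators of $I_r$. Let $w$ be the least integer such that some term of some generator has all its exponents at most $w$. Then
\[
\reg I_n=(w-1)\,n+O(1).
\]
In particular, $\reg I_n$ is bounded if and only if some generator of $I_r$ has a squarefree term.
\end{cor}

This extends the limit formula of \cite{LN22} from monomial ideals to all graded ideals, with a bounded error term. Note that \emph{every} term of a generator counts, including terms that are not initial for any monomial order.

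Theorem~\ref{thm.main} is deduced from a result on local cohomology that needs no hypothesis on the chain. We write $a_i(M)$ for the top degree of $H^i_\mm(M)$, and $Q^{(q)}$ for the $q$-th Veronese subring of $Q$ with its standard grading.

\begin{thm}\label{thm.ainv}
Let $\Icc$ be any $\Inc$-invariant chain of proper graded ideals, and put $e=e(\Icc)$ and $\alpha=\alpha(\Icc)$. Then $\alpha$ is an integer, and there are constants $\lambda\ge1$ and $C$ such that the following hold.
\begin{enumerate}[\rm(i)]
\item For all $n$ and $i$, one has $en\le\dim(R_n/I_n)\le en+C$ and
\[
a_i(R_n/I_n)\le \alpha n+\lambda(en-i)+C.
\]
\item For every $n$ there is an $i\ge en$ with $a_i(R_n/I_n)\ge\alpha n-C$. In particular,
\[
\reg(R_n/I_n)\ge(e+\alpha)n-C.
\]
\item For every integer $q\ge\lambda$, one has
\[
\reg\big((R_n/I_n)^{(q)}\big)=\Big(e+\frac{\alpha}{q}\Big)n+O(1).
\]
\end{enumerate}
\end{thm}

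By (i) and (ii), $\max\{a_i(R_n/I_n)\mid i\ge en-k\}=\alpha n+O(1)$ for each fixed $k\ge0$.

These results do not settle the conjecture of \cite{LNNR1}, for two reasons. We do not control the bounded error. Moreover, for $c\ge2$ and unbounded Cohen--Macaulay defect, we do not solve Problem~\ref{prob.reg}: in that case $e+\alpha$ is only a lower bound for the slope (Example~\ref{ex.defect}).

The main work is the upper bound. We break $R_n/I_n$ into pieces built from tensor powers $(A/J)^{\otimes m}$ of quotients by column ideals. Unlike a Gr\"obner degeneration, this process never leaves the class of modules annihilated by $\Icc$, which is why the resulting bound is attained. We work with the $\mathrm{OI}$-modules of Nagel and R\"omer \cite{NR19} and use their Noetherianity theorem. Two steps adapt known ideas. A rank condition on the columns is resolved by an incidence correspondence, as in the work of Sam and Snowden on $\mathrm{GL}$-equivariant modules \cite{SS19}. The resulting projective space is then reduced to the fixed locus of a torus action, in the spirit of \cite{BB73}.

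The paper is organized as follows. Section~\ref{sec.prelim} collects facts on local cohomology and determinants. Section~\ref{sec.chains} reviews invariant chains and introduces modules with several windows of columns. The upper bound is established in Section~\ref{sec.upper} and the lower bound in Section~\ref{sec.lower}. Section~\ref{sec.reg} contains the proofs of the results stated above, together with examples. The Appendix proves the most technical lemma of Section~\ref{sec.upper}.

\section{Preliminaries}\label{sec.prelim}

Throughout, $\Lambda$ denotes a finitely generated $\kk$-algebra concentrated in degree $0$. Unadorned tensor products are taken over $\kk$.

\subsection{Local cohomology tables}
Let $M$ be a finitely generated graded module over a polynomial ring over $\Lambda$ in finitely many variables of degree $1$. Let $\mm$ be the ideal generated by the variables. The \emph{table} of $M$ is
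\[
T(M)=\{(i,d)\in\Z^2\mid H^i_\mm(M)_d\ne0\}.
\]
For fixed $i$, the degrees $d$ that occur are bounded above. The table does not change if we omit variables that act as zero on $M$. When $\Lambda=\kk$, the largest and smallest $i$ that occur are $\dim M$ and $\depth M$, and
\[
\reg M=\max\{i+d\mid(i,d)\in T(M)\}.
\]

We order $\Z^2$ componentwise. We say that $M$ is \emph{$C$-dominated} by a collection of modules if every point of $T(M)$ is at most $p+(C,C)$ for some point $p$ in the table of one of them.

\begin{lem}\label{lem.dom}
The following hold.
\begin{enumerate}[\rm(i)]
\item Each term of a short exact sequence is $1$-dominated by the other two. A module with a finite filtration is $0$-dominated by the successive quotients.
\item If $y$ is a variable, then $M$ is $1$-dominated by $0:_My$ and $M/yM$. If $y\in\Lambda$, then $M$ is $1$-dominated by $0:_My$, $M/yM$ and the localization $M_y$.
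\item Let $u,v\colon M\to M'$ be homogeneous maps of degrees $\delta<\delta'$. Then $M$ is $(1+|\delta'|)$-dominated by the kernels and cokernels of $u$ and $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the long exact sequence.

(ii) Let $(i,d)\in T(M)$. Unless $y\in\Lambda$ and $(i,d)\in T(M_y)$, every element of $H^i_\mm(M)_d$ is killed by a power of $y$. Then $y$ is not injective on $H^i_\mm(M)_{d'}$ for some $d'\ge d$. Factoring multiplication by $y$ through $yM$, we get $(i,d')\in T(0:_My)$ or $(i-1,d'+\deg y)\in T(M/yM)$.

(iii) It suffices to consider $(i,d)\in T(M)$ with $d$ maximal for this $i$. If $v$ is not injective on $H^i_\mm(M)_d$, then $(i,d)\in T(\ker v)$ or $(i-1,d+\delta')\in T(\coker v)$. Otherwise $H^i_\mm(M')_{d+\delta'}\neq0$, whereas $H^i_\mm(M)_{d+\delta'-\delta}=0$ by the maximality of $d$. Hence $(i,d+\delta')\in T(\coker u)$ or $(i+1,d+\delta'-\delta)\in T(\ker u)$.
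\end{proof}

The next lemma is a standard form of generic freeness; compare \cite{HR76}.

\begin{lem}\label{lem.generic}
Let $\Lambda$ be a domain and let $B$ be a graded quotient ring of $\Lambda\otimes A$. After inverting a suitable nonzero element of $\Lambda$, the following hold.
\begin{enumerate}[\rm(i)]
\item $B$ has a $\Lambda$-basis consisting of monomials.
\item Let $B_0$ be the fiber of $B$ at a closed point of $\operatorname{Spec}\Lambda$. For every finitely generated graded module $W$ over a polynomial ring over $\Lambda$ and every $n\ge0$, each point of $T(W\otimes_\Lambda B^{\otimes_\Lambda n})$ is the sum of a point of $T(W)$ and $n$ points of $T(B_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take a Gr\"obner basis over the fraction field, clear denominators and invert the leading coefficients.

For (ii), use generic freeness to make $B$ and the modules $\Ext^j_{\Lambda\otimes A}(B,\Lambda\otimes A)$ free over $\Lambda$. By local duality, the modules $H^i_\mm(B)_d$ are then projective over $\Lambda$ and commute with base change. Thus the \v Cech complex of $B$ is a bounded complex of flat $\Lambda$-modules with flat cohomology, and $T(B)=T(B_0)$. Now apply the K\"unneth formula.
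\end{proof}

\subsection{Column determinants}
For $f\in A$, let $f^{(j)}\in R_n$ be the copy of $f$ in column $j$. Let $E=(u_1,\dots,u_s)$ be a list of monomials of $A$. For an $s$-element set $\pi\subseteq[n]=\{1,\dots,n\}$, put
\[
[E]_\pi=\det\big(u_i^{(j)}\big)_{1\le i\le s,\ j\in\pi}\in R_n .
\]
We write $[E]=[E]_{[s]}\in R_s$, with $[\emptyset]=1$. Thus $[E]^{\otimes m}\in R_{sm}$ is the product of $m$ copies of $[E]$ in consecutive blocks of columns.

Now let $s\geq1$ and $|\pi|=s-1$. Put $p^\pi_i=(-1)^i[E\setminus u_i]_\pi$ for $1\le i\le s$. Laplace expansion gives
\begin{equation}\label{eq.laplace}
\sum_{i=1}^s p^\pi_i\,u_i^{(j)}=
\begin{cases}
\pm[E]_{\pi\cup\{j\}}&\text{if } j\notin\pi,\\
0&\text{if } j\in\pi.
\end{cases}
\end{equation}
If $z_1,\dots,z_s$ are elements of any commutative $R_n$-algebra, then Cramer's rule gives
\begin{equation}\label{eq.cramer}
p^\pi_iz_l-p^\pi_lz_i\ \in\ \Big\langle \sum_{t=1}^s z_tu_t^{(j)}\ \Big|\ j\in\pi\Big\rangle
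\quad\text{for all } i,l.
\end{equation}

\section{Invariant chains and modules with windows}\label{sec.chains}

\subsection{Invariant chains of ideals}
An increasing map $\sigma\colon[m]\to[n]$ induces a ring map $R_m\to R_n$ with $x_{k,j}\mapsto x_{k,\sigma(j)}$. Here and below, increasing means strictly increasing. The images of $f\in R_m$ under these maps are the \emph{shifts} of $f$. A chain $\Icc=(I_n)_{n\ge1}$ is \emph{$\Inc$-invariant} if all shifts of elements of $I_m$ to $R_n$ lie in $I_n$ whenever $m\le n$.

\begin{notn}
From now on, $\Icc$ is an $\Inc$-invariant chain of proper graded ideals, $r=\ind(\Icc)$ and $e=e(\Icc)$. We put $R_0=\kk$ and $I_0=0$.
\end{notn}

The graded maximal ideal of $A$ is always a column ideal, so $e$ is well defined.

\begin{lem}\label{lem.column}
If $J$ is a column ideal of $\Icc$, then $I_n\subseteq J^{(n)}$ for all $n$. Hence $(A/J)^{\otimes n}$ is a quotient of $R_n/I_n$.
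\end{lem}

\begin{proof}
For $n\ge r$, the ideal $I_n$ is generated by shifts of elements of $J^{(r)}$. For $n<r$, we have $I_n\subseteq J^{(r)}\cap R_n=J^{(n)}$.
\end{proof}

\subsection{Modules with windows}
Our induction cuts the columns into consecutive groups, whose sizes then vary independently.

\begin{defn}
A \emph{module with $k$ windows} over $\Lambda$ assigns to each $\bn=(n_1,\dots,n_k)\in\Z_{\ge0}^k$ a graded module $N(\bn)$ over $\Lambda\otimes R_{n_1}\otimes\cdots\otimes R_{n_k}$. To each $k$-tuple of increasing maps $[n_l]\to[n_l']$ it assigns, functorially, a map $N(\bn)\to N(\bn')$ of degree $0$ that is compatible with the corresponding ring map.

We call $n_l$ the \emph{width} of the $l$-th window, and we put $|\bn|=\sum_l n_l$. A window is \emph{killed by} $f\in\Lambda\otimes R_m$ if all shifts of $f$ into this window annihilate $N(\bn)$, for every $\bn$. We say that $N$ is \emph{killed by $\Icc$} if every window is killed by every element of every $I_m$.
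\end{defn}

A module with one window is a graded $\mathrm{OI}$-module in the sense of \cite{NR19}. An example is $n\mapsto R_n/I_n$. A module with no windows is a graded $\Lambda$-module. Submodules, quotients and finite generation have their usual meaning. We also allow finitely many \emph{extra variables} to be adjoined to $\Lambda$. Modules are finitely generated unless we say otherwise. When one window is under discussion, we omit the widths of the others from the notation.

\begin{lem}\label{lem.noeth}
Submodules of finitely generated modules with windows are finitely generated.
\end{lem}

\begin{proof}
For one window, and for any Noetherian coefficient ring, this is the Noetherianity theorem of \cite[Section 6]{NR19}. For $k\ge2$, write the windows next to each other, separated by $k-1$ additional columns whose variables act as zero. The sums $\bigoplus_{|\bn|=n-k+1}N(\bn)$ then form a finitely generated module with one window. Distinct submodules of $N$ give distinct submodules of it.
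\end{proof}

We can \emph{split} a window at $d$ columns. This replaces it by $d+1$ windows, by means of
\[
(n_0,\dots,n_d)\mapsto N(n_0+1+n_1+1+\cdots+1+n_d).
\]
The variables of the $d$ separating columns become extra variables. The split module is again finitely generated, because the image of a generator of $N$ meets only a bounded number of columns.

\begin{defn}
A \emph{frame} over $\Lambda$ is a graded ring $B=(\bar\Lambda\otimes A)/J$, where $\bar\Lambda$ is a nonzero quotient ring of $\Lambda$, together with a $\bar\Lambda$-basis $V$ of $B$ that consists of monomials. Its \emph{Hilbert function} $h_B$ counts the elements of $V$ by degree. A window of $N$ is \emph{over $B$} if $N$ is a module over $\bar\Lambda$ and the window is killed by $J$.
\end{defn}

Let $W$ be a module over $\bar\Lambda$ with $k-1$ windows. We denote by $W\otimes B^\bullet$ the module with one more window given by $n\mapsto W\otimes_{\bar\Lambda}B^{\otimes_{\bar\Lambda}n}$. Each of its elements of width $m$ is uniquely a sum $\sum_{\boldsymbol v}w_{\boldsymbol v}\otimes v_1\otimes\cdots\otimes v_m$ over tuples $\boldsymbol v\in V^m$. We call the $w_{\boldsymbol v}$ its \emph{coefficients}. The next lemma isolates a single coefficient without permuting any columns.

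\begin{lem}\label{lem.extract}
Let $\xi\in W\otimes B^\bullet$ have width $m$, and let $E\subseteq V$ be a finite set containing all monomials that occur in $\xi$. Then the submodule generated by $\xi$ contains $w\otimes[E]^{\otimes m'}$ for every coefficient $w$ of $\xi$ and every $m'\ge m$.
\end{lem}

\begin{proof}
Let $s=|E|$ and $v\in E$. For $b\in B$, let $\varepsilon_v(b)\in B^{\otimes s}$ be the determinant $[E]$ with $v$ replaced by $b$. Expanding along that row gives
\[
\varepsilon_v(b)=\sum_{j=1}^s\pm\, b^{(j)}\,[E\setminus v]_{[s]\setminus\{j\}}.
\]
Hence $(\varepsilon_{v_1}\otimes\cdots\otimes\varepsilon_{v_m})(\xi)$ is an $R_{sm}$-linear combination of shifts of $\xi$, each of which sends column $l$ into the $l$-th block of $s$ columns. For $b\in E$, we have $\varepsilon_v(b)=[E]$ if $b=v$, and $\varepsilon_v(b)=0$ otherwise. So this combination equals $w_{\boldsymbol v}\otimes[E]^{\otimes m}$. Multiplying by further copies of $[E]$ in new columns gives the claim for $m'>m$.
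\end{proof}

\section{An upper bound for local cohomology}\label{sec.upper}

In this section we show that finitely many column ideals govern the local cohomology of any module killed by $\Icc$.

\begin{defn}
A module $N$ with windows is \emph{controlled} if there are a finite set $\Jcc$ of column ideals of $\Icc$ and a constant $C$ with the following property. For every $\bn$, each point of $T(N(\bn))$ is at most $p+(C,C)$, where $p$ is a sum of $|\bn|$ points of $\bigcup_{J\in\Jcc}T(A/J)$.
\end{defn}

Extra variables of degree $1$ count among the variables defining $T(N(\bn))$. We always include the graded maximal ideal in $\Jcc$. Its table is $\{(0,0)\}$, so sums of fewer than $|\bn|$ points are allowed as well.

\begin{thm}\label{thm.control}
Every finitely generated module with windows that is killed by $\Icc$ is controlled.
\end{thm}

The proof needs some preparation. By Lemma~\ref{lem.dom}(i), if two terms of a short exact sequence are controlled, then so is the third. We also have the following two reductions.

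\begin{lem}\label{lem.reduce}
\hfill
\begin{enumerate}[\rm(i)]
\item Let $N$ be a module with extra variables of degree $1$. If all subquotients of $N$ that are annihilated by these variables are controlled, then so is $N$.
\item Let $\mathcal C$ be a class of modules over $\Lambda$ that is closed under passing from $N$ to $\mathfrak bN$, $N/\mathfrak bN$ and $0:_N\mathfrak b$, for all ideals $\mathfrak b\subseteq\Lambda$. Suppose that whenever $N\in\mathcal C$ is annihilated by a prime $\pp$ of $\Lambda$, there is a $g\notin\pp$ such that $N_g$ is controlled. Then every member of $\mathcal C$ is controlled.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Lemma~\ref{lem.dom}(ii) to each extra variable in turn.

For (ii), suppose the contrary. Choose an ideal $\pp$ that is maximal among the annihilators in $\Lambda$ of uncontrolled members $N$ of $\mathcal C$. If $\mathfrak b\mathfrak c\subseteq\pp$ with $\mathfrak b,\mathfrak c\supsetneq\pp$, then $\mathfrak bN$ and $N/\mathfrak bN$ are controlled, and hence so is $N$. Thus $\pp$ is prime. Take $g$ as in the hypothesis. Then $N_g$, $0:_Ng$ and $N/gN$ are controlled, which contradicts Lemma~\ref{lem.dom}(ii).
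\end{proof}

We now set up the induction. Each window will be over a frame $B$, and it will be assigned one of the following \emph{kinds}.
\begin{itemize}
\item Kind $\mathsf G$: no further condition.
\item Kind $\mathsf S$: the module is a subquotient of a module $L$, not necessarily finitely generated, such that this window of $L$ is over $B$ and $L$ is generated by elements of width $0$ in this window.
\item Kind $\mathsf D(s,m)$, where $s\ge0$ and $m\ge1$: the window is killed by $[E]^{\otimes m}$ for some $E\subseteq V$ with $|E|=s$.
\end{itemize}
We order the kinds $\mathsf D(s,m)$ lexicographically by $(s,m)$ and put $\mathsf D(s,m)<\mathsf S<\mathsf G$. The \emph{label} of a window is the pair formed by $h_B$ and the kind. Labels are compared first by the pointwise order on Hilbert functions and then, for equal Hilbert functions, by kind.

This partial order is well founded. Indeed, by Macaulay's theorem, a strictly decreasing sequence of Hilbert functions would give a strictly increasing sequence of lexsegment ideals in $A$.

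The \emph{complexity} of a labeled module is the multiset of the labels of its windows. The complexity decreases if one label is replaced by finitely many, possibly zero, smaller labels. This defines a well-founded order on finite multisets \cite{DM79}.

\begin{rem}\label{rem.inherit}
The label of a window, and the property of being killed by $\Icc$, are preserved by each of the following operations:
\begin{itemize}
\item passing to a subquotient or shifting degrees;
\item extending $\Lambda$ to a polynomial ring or to a localization (where the module does not vanish);
\item splitting a different window, or fixing the width of a different window.
\end{itemize}
We use this below without further comment.
\end{rem}

\begin{notn}\label{notn.induct}
In the next four lemmas, $N$ is a labeled module killed by $\Icc$, and we consider one of its windows, with frame $B$. We assume that all modules killed by $\Icc$ that have smaller complexity than $N$ are controlled, over every $\Lambda$.
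\end{notn}

\begin{lem}\label{lem.G}
If the window has kind $\mathsf G$, then $N$ is controlled.
\end{lem}

\begin{proof}
Filter $N$ by the submodules generated by the elements of width at most $d$ in this window. This filtration is finite, so we may assume that $N$ is generated in a single width $d$.

For a $d$-element set $\pi\subseteq[n]$, let $N_\pi\subseteq N(n)$ be generated by the image of $N(d)$ under the increasing map $[d]\to[n]$ with image $\pi$. Order the sets $\pi$ lexicographically. Let $n_0,\dots,n_d$ be the sizes of the gaps of $\pi$ in $[n]$, and put
\[
N'(n_0,\dots,n_d)=\sum_{\pi'\le\pi}N_{\pi'}\Big/\sum_{\pi'<\pi}N_{\pi'}.
\]
Increasing maps preserve the order of the sets $\pi$. Hence $N'$ is a subquotient of the module obtained by splitting the window at $d$ columns. By construction, $N'$ is generated in width $0$ in each of the new windows.

Therefore every subquotient of $N'$ annihilated by the extra variables has $d+1$ windows of label $(h_B,\mathsf S)$ in place of the window of label $(h_B,\mathsf G)$. These subquotients are controlled by assumption, so $N'$ is controlled by Lemma~\ref{lem.reduce}(i). Finally, $N(n)$ has a finite filtration whose quotients are the modules $N'(n_0,\dots,n_d)$ with $n_0+\cdots+n_d=n-d$. So $N$ is controlled by Lemma~\ref{lem.dom}(i).
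\end{proof}

The next step is where the column ideals appear.

\begin{lem}\label{lem.S}
If the window has kind $\mathsf S$, then $N$ is controlled.
\end{lem}

\begin{proof}
A module over $B$ that is generated in width $0$ is a quotient of a module $W\otimes B^\bullet$. So we can write $N=N_1/N_2$ with finitely generated submodules $N_2\subseteq N_1\subseteq W\otimes B^\bullet$. For $l=1,2$, let $W_l\subseteq W$ be the smallest submodule with $N_l\subseteq W_l\otimes B^\bullet$. It is generated by the coefficients of finitely many generators of $N_l$. By Lemma~\ref{lem.extract}, there are a finite set $E\subseteq V$, say with $s$ elements, and an $m\ge1$ such that
\[
W_l\otimes[E]^{\otimes m}\subseteq N_l\quad\text{for } l=1,2.
\]
Thus $(W_l\otimes B^\bullet)/N_l$ is killed by $[E]^{\otimes m}$ in our window. Put $W'=W_1/W_2$, and consider the natural map
\[
\varphi\colon N\longrightarrow W'\otimes B^\bullet.
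\]
Its kernel is a submodule of $(W_2\otimes B^\bullet)/N_2$, and its cokernel is a quotient of $(W_1\otimes B^\bullet)/N_1$. So our window has kind $\mathsf D(s,m)$ in both.

The image of $\varphi$ contains $W'\otimes[E]^{\otimes m}\otimes B^{\otimes n}$ for every $n$. The element $[E]^{\otimes m}$ is part of a $\bar\Lambda$-basis of $B^{\otimes sm}$, since its coefficients are $0$ and $\pm1$. Hence $W'\otimes B^\bullet$ is isomorphic, up to a degree shift, to a subquotient of the module $n\mapsto N(sm+n)$. It follows that $W'\otimes B^\bullet$ is killed by $\Icc$, and that its other windows keep their labels. The same is then true of $W'$ and of $\coker\varphi$. So $\ker\varphi$, $\coker\varphi$, and all localizations of subquotients of $W'$ have smaller complexity than $N$ and are controlled.

It remains to control $W'\otimes B^\bullet$. We apply Lemma~\ref{lem.reduce}(ii) to the class of modules $W''\otimes B^\bullet$, where $W''$ is a subquotient of $W'$. The class has the required closure properties because $B$ is free over $\bar\Lambda$.

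Suppose that $W''$ is annihilated by a prime $\pp$. We may assume that $\pp$ contains the annihilator of $W'$ in $\Lambda$, since otherwise $W''_g=0$ for some $g\notin\pp$. Let $f\in I_r$, and expand its image in $B^{\otimes r}$ in the monomial basis. Since $f$ annihilates $W'\otimes B^{\otimes r}$, all coefficients of this expansion annihilate $W'$, and so they vanish modulo $\pp$. Consequently, the fiber of $B$ at any closed point of $\operatorname{Spec}(\Lambda/\pp)$ is either zero or of the form $A/J$ for a column ideal $J$.

Choose $g\notin\pp$ as in Lemma~\ref{lem.generic} for the ring $B/\pp B$. Since $W''_g$ is controlled, part (ii) of that lemma shows that $(W''\otimes B^\bullet)_g$ is controlled. This completes the proof.
\end{proof}

\begin{lem}\label{lem.Dm}
If the window has kind $\mathsf D(s,m)$ with $s\ge1$ and $m\ge2$, then $N$ is controlled.
\end{lem}

\begin{proof}
Let $\mathfrak dN\subseteq N$ be the submodule given by $\sum_\pi[E]_\pi N(n)$, where $\pi$ runs over the $s$-element subsets of $[n]$. In $N/\mathfrak dN$ our window has kind $\mathsf D(s,1)$, so this module is controlled.

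Order the sets $\pi$ colexicographically. In particular, $\pi'<\pi$ whenever $\max\pi'<\max\pi$. With $n_0,\dots,n_s$ the sizes of the gaps of $\pi$, put
\[
N'(n_0,\dots,n_s)=\sum_{\pi'\le\pi}[E]_{\pi'}N(n)\Big/\sum_{\pi'<\pi}[E]_{\pi'}N(n).
\]
As in the proof of Lemma~\ref{lem.G}, this is a subquotient of the module obtained by splitting the window at $s$ columns.

If $\pi'$ lies in one of the first $s$ new windows, then $\pi'<\pi$, so $[E]_{\pi'}$ annihilates $N'$. Thus these windows have kind $\mathsf D(s,1)$. A shift of $[E]^{\otimes(m-1)}$ into the last new window, multiplied by $[E]_\pi$, is a shift of $[E]^{\otimes m}$. So the last window has kind $\mathsf D(s,m-1)$.

By Lemma~\ref{lem.reduce}(i), $N'$ is controlled. Its values are the quotients of a finite filtration of $(\mathfrak dN)(n)$. Hence $\mathfrak dN$ is controlled, and so is $N$.
\end{proof}

\begin{lem}\label{lem.D1}
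If the window has kind $\mathsf D(s,1)$ with $s\ge1$, then $N$ is controlled.
\end{lem}

This is the step in which the frame becomes smaller. Its proof is longer, and we give it in the Appendix. We can now prove the main result of this section.

\begin{proof}[Proof of Theorem~\ref{thm.control}]
Any window can be given the frame $\Lambda\otimes A$ and the kind $\mathsf G$. We argue by induction on the complexity. A module with no windows is a finitely generated graded $\Lambda$-module; its table is finite, so it is controlled. Otherwise, choose a window. If it has kind $\mathsf D(0,m)$, then it is killed by $1$, and the module is zero. In every other case, one of Lemmas~\ref{lem.G}--\ref{lem.D1} applies.
\end{proof}

\section{A lower bound for local cohomology}\label{sec.lower}

We now show that each column ideal of dimension $e$ contributes to the local cohomology of $R_n/I_n$. Set
\[
\delta_n=\dim(R_n/I_n)-en.
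\]
By Lemma~\ref{lem.column}, $\delta_n\ge0$. Every point $(i,d)$ in the table of a quotient by a column ideal has $i\le e$. So Theorem~\ref{thm.control}, applied to the module $n\mapsto R_n/I_n$, shows that
\begin{equation}\label{eq.delta}
\text{the sequence }(\delta_n)_{n\ge1}\text{ is bounded.}
\end{equation}

\begin{prop}\label{prop.lower}
Let $J$ be a column ideal of $\Icc$ with $\dim A/J=e$, generated in degrees at most $D$. If $(en,d)\in T\big((A/J)^{\otimes n}\big)$, then
\[
(en+j,\ d-jD)\in T(R_n/I_n)\quad\text{for some } 0\le j\le\delta_n.
\]
\end{prop}

\begin{proof}
Put $Q=R_n/I_n$. A graded prime $\pp$ of $R_n$ with $\dim R_n/\pp>en$ contains neither $J^{(n)}$ nor all the variables. So it does not contain the degree $D$ part of $J^{(n)}$. Since $\kk$ is infinite, prime avoidance yields forms $f_1,\dots,f_{\delta_n}\in J^{(n)}$ of degree $D$ such that $\bar Q=Q/(f_1,\dots,f_{\delta_n})Q$ has dimension $en$.

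By Lemma~\ref{lem.column}, $\bar Q$ surjects onto $(A/J)^{\otimes n}$. The functor $H^{en}_\mm$ is right exact on modules of dimension at most $en$. Hence $H^{en}_\mm(\bar Q)_d\neq0$.

Let $K$ be the Koszul complex of $Q$ on $f_1,\dots,f_{\delta_n}$. Its homology modules are $\bar Q$-modules, so they have dimension at most $en$. The hypercohomology spectral sequence therefore gives $H^{en}_\mm(K)\cong H^{en}_\mm(\bar Q)$. On the other hand, the term of $K$ in homological degree $j$ is a direct sum of copies of $Q(-jD)$. It follows that $H^{en+j}_\mm(Q)_{d-jD}\ne0$ for some $0\le j\le\delta_n$.
\end{proof}

\section{Asymptotic $a$-invariants and regularity}\label{sec.reg}

We now compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm.ainv}]
Let $\Jcc$ and $C_0$ be as in the definition of a controlled module, for the module $n\mapsto R_n/I_n$. After enlarging $\Jcc$, we may assume that it contains a column ideal of dimension $e$. Let $\alpha_0$ be the largest $a$-invariant of a ring $A/J$ with $J\in\Jcc$ and $\dim A/J=e$.

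Since $\Jcc$ is finite, there is a $\lambda\ge1$ such that $d\le\alpha_0+\lambda(e-i)$ for all $(i,d)\in T(A/J)$ and all $J\in\Jcc$. Adding $n$ such inequalities gives
\begin{equation}\label{eq.upper}
a_i(R_n/I_n)\le\alpha_0n+\lambda(en-i)+(\lambda+1)C_0\quad\text{for all } n,i.
\end{equation}

Now let $J$ be any column ideal with $\dim A/J=e$. By the K\"unneth formula, the $a$-invariant of $(A/J)^{\otimes n}$ is $n\,a(A/J)$. So by Proposition~\ref{prop.lower} and \eqref{eq.delta}, there is a constant $C_J$ such that for every $n$,
\begin{equation}\label{eq.lower}
a_i(R_n/I_n)\ge n\,a(A/J)-C_J\quad\text{for some } i\ge en.
\end{equation}
Comparing \eqref{eq.upper} and \eqref{eq.lower} for large $n$ shows that $a(A/J)\le\alpha_0$. Hence $\alpha=\alpha_0$, and the supremum defining $\alpha$ is attained. Statements (i) and (ii) now follow from \eqref{eq.delta}, \eqref{eq.upper} and \eqref{eq.lower}.

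For (iii), recall that local cohomology commutes with taking Veronese subrings. So
\[
\reg\big((R_n/I_n)^{(q)}\big)=\max\{i+d\mid (i,qd)\in T(R_n/I_n)\}.
\]
If $(i,qd)\in T(R_n/I_n)$ and $q\ge\lambda$, then (i) gives
\[
i+d\le\Big(e+\frac\alpha q\Big)n+\Big(1-\frac\lambda q\Big)(i-en)+\frac Cq\le\Big(e+\frac\alpha q\Big)n+2C.
\]

For the reverse inequality, choose a column ideal $J$ of dimension $e$ with $a(A/J)=\alpha$. If $e>0$, the top local cohomology of $(A/J)^{\otimes n}$ is nonzero in every degree at most $\alpha n$. If $e=0$, it is nonzero in the degrees $0,\dots,\alpha n$. In both cases it is nonzero in degree $q\lfloor\alpha n/q\rfloor$. Apply Proposition~\ref{prop.lower} in this degree, with $D$ a multiple of $q$, and use \eqref{eq.delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The lower bound is Theorem~\ref{thm.ainv}(ii). By the hypothesis and Theorem~\ref{thm.ainv}(i), the number $|en-i|$ is bounded, independently of $n$, on the set of those $i$ with $H^i_\mm(R_n/I_n)\ne0$. For these $i$,
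\[
a_i(R_n/I_n)+i\le(e+\alpha)n+(\lambda-1)(en-i)+C=(e+\alpha)n+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.onerow}]
Here $A=\kk[x]$. Since $I_r\neq0$, the zero ideal is not a column ideal, and so $e=0$. By Theorem~\ref{thm.ainv}(i), $\dim(R_n/I_n)$ is bounded, and Theorem~\ref{thm.main} applies.

The ideal $\langle x^t\rangle$ is a column ideal if and only if every term of every generator of $I_r$ has an exponent that is at least $t$. This means that $t\le w$. Hence $\alpha=w-1$. Finally, $\reg I_n=\reg(R_n/I_n)+1$ for $n\ge r$.
\end{proof}

\begin{rem}
The conjecture in \cite{LNNR1} is stated for chains that are invariant under the submonoid $\Inc^t$ of maps fixing $1,\dots,t$. Theorems~\ref{thm.main} and~\ref{thm.ainv} extend to such chains as follows. Let $\bar I_n\subseteq R_n$ be obtained from $I_{t+n}$ by setting the variables of the first $t$ columns equal to zero and renumbering the other columns. Then $\bar\Icc=(\bar I_n)_{n\ge1}$ is $\Inc$-invariant, and the theorems hold with $e(\bar\Icc)$ and $\alpha(\bar\Icc)$, up to a change in the constants.

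For the upper bound, regard the first $t$ columns as extra variables, and use Lemma~\ref{lem.reduce}(i) and Theorem~\ref{thm.control} for $\bar\Icc$. For the lower bound, add these variables to $J^{(n)}$ in the proof of Proposition~\ref{prop.lower}.
\end{rem}

We end this section with three examples.

\begin{ex}
Let $c=1$, and let $I_n=\langle x_i^2-x_ix_j+x_j^2\mid 1\le i<j\le n\rangle$. The term $x_ix_j$ is not the initial term of its generator for any monomial order. Nevertheless $w=1$, so $\reg I_n$ is bounded.
\end{ex}

\begin{ex}
Let $c\ge2$, and let $f,g\in A$ be coprime forms of degrees $1\le u<v$. Let $I_n$ be generated by the $2\times2$ minors of the matrix
\[
\begin{pmatrix}f^{(1)}&\cdots&f^{(n)}\\ g^{(1)}&\cdots&g^{(n)}\end{pmatrix}.
\]
A proper graded ideal $J$ is a column ideal if and only if $f$ and $g$ are linearly dependent modulo $J$. Since $u\neq v$, this means that $f\in J$ or $g\in J$. Hence $e=c-1$ and $\alpha=a(A/\langle g\rangle)=v-c$.

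The entries of the matrix form a regular sequence, so the rings $R_n/I_n$ are Cohen--Macaulay. Theorem~\ref{thm.main} then gives the slope $v-1$. This agrees with the Eagon--Northcott complex, which gives $\reg(R_n/I_n)=(v-1)(n-1)+u$ for $n\ge2$.
\end{ex}

\begin{ex}\label{ex.defect}
Let $A=\kk[x,y]$, $J=\langle x^2,xy^b\rangle$ with $b\ge1$, and $I_n=J^{(n)}$. The column ideals are the proper graded ideals containing $J$, so $e=1$ and $\alpha=-1$. Here $\dim(R_n/I_n)=n$, $\depth(R_n/I_n)=0$ and $\reg(R_n/I_n)=bn$. Thus the formula of Theorem~\ref{thm.main} can fail when the Cohen--Macaulay defect is unbounded. The example also shows that $\lambda$ in Theorem~\ref{thm.ainv} must depend on the chain.
\end{ex}

The last example shows where our method stops. The $a$-invariant cannot increase under a surjection of rings of the same dimension, but the regularity can increase under a surjection. So a column ideal of small dimension may have large regularity and yet contribute nothing to $\reg I_n$. To solve Problem~\ref{prob.reg} in general, one has to decide which column ideals do contribute.

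\section{Appendix}

We prove Lemma~\ref{lem.D1} and keep Notation~\ref{notn.induct}. Thus our window is over a frame $B$ with monomial basis $V$, and it is killed by $[E]$, where $E=(u_1,\dots,u_s)$ consists of $s\ge1$ elements of $V$. Put $E'=(u_1,\dots,u_{s-1})$.

The vanishing of $[E]$ says that the $u_i$ satisfy a linear relation common to all columns. We make this relation explicit. Let $z_1,\dots,z_s$ be new variables with $\deg z_i=-\deg u_i$, and put $\gamma=\sum_{i=1}^s z_iu_i$. Define
\[
G(n)=N(n)[z_1,\dots,z_s]\Big/\sum_{j=1}^n\gamma^{(j)}\,N(n)[z_1,\dots,z_s].
\]
Then $G$ is a finitely generated module with windows over $\Lambda[z_1,\dots,z_s]$, and our window is killed by $\gamma$. The module $G$ has a second grading, by the total degree in the $z_i$. We denote its components by $G_m$. Each $G_m$ is a finitely generated module over $\Lambda$. It is a quotient of a direct sum of degree shifts of $N$, so it is killed by $\Icc$ and inherits the labels of $N$.

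\begin{lem}\label{lem.compare}
For every $m\ge1$, our window is killed by $[E']^{\otimes m}$ in both the kernel and the cokernel of the map $z_s^m\colon N=G_0\to G_m$.
\end{lem}

\begin{proof}
Fix $n$ and subsets $\pi_1,\dots,\pi_m\subseteq[n]$ with $s-1$ elements each. Define
\[
\psi\colon G_m(n)\to N(n),\qquad z_{i_1}\cdots z_{i_m}\xi\mapsto p^{\pi_1}_{i_1}\cdots p^{\pi_m}_{i_m}\,\xi .
\]
We check that $\psi$ is well defined. By \eqref{eq.laplace}, the element $\sum_ip_i^{\pi}u_i^{(j)}$ annihilates $N(n)$ for all $\pi$ and $j$. Applying \eqref{eq.cramer} with $z_i=p_i^{\pi'}$ shows that $p_i^\pi p_l^{\pi'}$ and $p_l^\pi p_i^{\pi'}$ act in the same way on $N(n)$. So the formula for $\psi$ does not depend on the order of $i_1,\dots,i_m$. By \eqref{eq.laplace} again, $\psi$ vanishes on the multiples of each $\gamma^{(j)}$.

Put $p=p_s^{\pi_1}\cdots p_s^{\pi_m}$. Clearly $\psi\circ z_s^m$ is multiplication by $p$ on $N(n)$. By \eqref{eq.cramer}, we have $z_sp_i^\pi=z_ip_s^\pi$ on $G(n)$. So $z_s^m\circ\psi$ is multiplication by $p$ on $G_m(n)$. Hence $p$ annihilates the kernel and the cokernel of $z_s^m$. Every shift of $[E']^{\otimes m}$ is, up to sign, such an element $p$.
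\end{proof}

\begin{lem}\label{lem.fixed}
Let $F$ be a bigraded subquotient of $G$. Then $F_m$ is controlled for all $m\gg0$.
\end{lem}

\begin{proof}
Let $Z$ be a set of indices such that $z_iF=0$ for all $i\notin Z$. We use induction on $|Z|$. If $Z=\emptyset$, then $F_m=0$ for $m\gg0$. Otherwise we distinguish two cases.

\emph{Case 1}: there are $i,l\in Z$ with $\deg z_i\ne\deg z_l$. The kernels and cokernels of $z_i$ and $z_l$ on $F$ are bigraded subquotients of $G$, and each is annihilated by $z_i$ or by $z_l$. By induction, their components of large degree in $z$ are controlled. Apply Lemma~\ref{lem.dom}(iii) to the maps $z_i,z_l\colon F_m\to F_{m+1}$. It shows that $F_m$ is controlled for $m\gg0$.

\emph{Case 2}: all $z_i$ with $i\in Z$ have the same degree. By Lemma~\ref{lem.noeth}, $F$ has a resolution by finitely generated free modules with windows over $\Lambda[z_i\mid i\in Z]$. The local cohomology of such a free module with respect to $\langle z_i\mid i\in Z\rangle$ vanishes in all large degrees in $z$, uniformly in the widths. Local cohomology with respect to this ideal also vanishes in cohomological degrees above $|Z|$. Hence the same uniform vanishing holds for $F$. So for $m\gg0$, the augmented \v Cech complex
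\[
0\to F_m\to\bigoplus_{i\in Z}(F_{z_i})_m\to\bigoplus_{i<l}(F_{z_iz_l})_m\to\cdots
\]
is exact. It has finite length, so it suffices to control each of its localized terms.

Let $F'$ be such a term, and let $z_t$ be one of the inverted variables. Then $F'$ is a finitely generated module over a localization $\Lambda'$ of $\Lambda[z_i/z_t\mid i\in Z]$, and $\Lambda'$ is concentrated in degree $0$. Moreover, $F'$ is a subquotient of a degree shift of $N\otimes_\Lambda\Lambda''$, where $\Lambda''$ is the corresponding localization of $\Lambda[z_i/z_t\mid 1\le i\le s]$. Hence $F'$ is killed by $\Icc$, and its other windows keep their labels. Our window is over $B\otimes_\Lambda\Lambda'$ and is killed by the form
\[
\gamma'=\sum_{i\in Z}\frac{z_i}{z_t}\,u_i .
\]
The monomials $u_i$ belong to the basis $V$, and the coefficient of $u_t$ in $\gamma'$ is $1$. So $\gamma'$ is nonzero in every fiber of $B\otimes_\Lambda\Lambda'$ over $\operatorname{Spec}(\bar\Lambda\otimes_\Lambda\Lambda')$.

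We apply Lemma~\ref{lem.reduce}(ii) to the class of subquotients of $F'$. Let $F''$ be one of them, annihilated by a prime $\pp$ of $\Lambda'$. We may assume that $\pp$ contains the kernel of $\Lambda'\to\bar\Lambda\otimes_\Lambda\Lambda'$, since otherwise $F''_g=0$ for some $g\notin\pp$. By Lemma~\ref{lem.generic}(i), there is a $g\notin\pp$ such that
\[
B'=\big(B\otimes_\Lambda(\Lambda'/\pp)_g\big)\big/\langle\gamma'\rangle
\]
is a frame over $\Lambda'_g$. Since $\gamma'$ is nonzero in the fibers, we have $h_{B'}\le h_B$ and $h_{B'}\neq h_B$. In $F''_g$ our window has the label $(h_{B'},\mathsf G)$, and the other windows keep their labels. So $F''_g$ has smaller complexity than $N$ and is controlled. Hence $F'$ is controlled, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.D1}]
By Lemma~\ref{lem.fixed}, we can choose $m\ge1$ such that $G_m$ is controlled. By Lemma~\ref{lem.compare}, our window has kind $\mathsf D(s-1,m)$ in the kernel and in the cokernel of $z_s^m\colon N\to G_m$. These two modules are killed by $\Icc$ and have smaller complexity than $N$, so they are controlled. Therefore $N$ is controlled.
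\end{proof}

\end{document}
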